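\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\parbf}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{A short proof that locally conic spaces are polyhedral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Lebedeva and Petrunin that a compact length space is polyhedral if it is conic near each of its points.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the following result of Lebedeva and Petrunin \cite{LP}.
The terms are explained in Section~\ref{sec:def}.

\begin{theorem}\label{thm:main}
Let $X$ be a compact length space.
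Then $X$ is polyhedral if and only if every point $x\in X$ has a neighborhood that can be mapped into a Euclidean cone by an open distance-preserving map taking $x$ to the tip.
\end{theorem}

Nothing is assumed about the dimension of $X$.
The theorem is used in \cite{L} to study Alexandrov spaces with the maximal number of extremal points.

The proof in \cite{LP} splits Euclidean factors off the conic neighborhoods and builds convex polytopes on the radical centers of a cover by balls.
It then shows that geodesics in these polytopes do not bifurcate and that the polytopes cover $X$, and finally turns this cover into a triangulation.
We need none of these steps.
Our proof of the ``if'' part uses only the cosine rule, the triangle inequality and compactness.

The closest earlier argument is the sketch in \cite[Section~5]{LP}, which treats spaces known in advance to have finite dimension.
It applies induction to the walls between Voronoi domains, takes cones over them, and then appeals to the lemma on covers by polytopes.
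We take the Voronoi domains and the scheme of induction from that sketch.

\parbf{Idea of the proof.}
Three observations turn the sketch into a complete proof of the general case.
First, every small subset of $X$ can be enlarged by a homothety, so compactness bounds the dimension of the simplices in $X$ from the outset.
Second, if the covering balls are chosen greedily, then each Voronoi domain is exactly the cone over its walls.
Third, if the induction is applied to a finite family of subsets at once, then all the walls get one common triangulation, and the cones over its simplices already form a triangulation.

The first observation is an elementary version of the fact that compact locally self-similar spaces have finite dimension, see Buyalo and Lebedeva \cite{BL}.
The greedy choice is the one familiar from the Besicovitch covering theorem.
Coning over subcomplexes is a standard device of piecewise linear topology \cite{RS}.

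\section{Definitions}\label{sec:def}

\parbf{Metric spaces.}
We write $|x-y|$ for the distance and $B(x,r)$ for the open ball.
If $B=B(x,r)$, then $\lambda B$ stands for $B(x,\lambda r)$.
A \emph{geodesic} is a distance-preserving map from a real interval.
In a \emph{length space}, the distance between two points is the greatest lower bound of the lengths of curves joining them.

\parbf{Polyhedral spaces.}
An \emph{$m$-simplex} in a metric space is a subset isometric to a nondegenerate $m$-dimensional Euclidean simplex.
Isometries between Euclidean simplices are affine, so its faces and barycentric coordinates are well defined.

A \emph{triangulation} of a set $Y$ is a finite collection of simplices with union $Y$ that contains all faces of its members, and in which any two members are disjoint or meet in a common face.
Barycentric coordinates then give a homeomorphism from a finite simplicial complex onto $Y$.
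A length space is \emph{polyhedral} if it has a triangulation in this sense.

\parbf{Cones.}
Let $\Sigma$ be a possibly empty metric space of diameter at most $\pi$.
The \emph{Euclidean cone} $K$ over $\Sigma$ consists of the \emph{tip} $o$ and the pairs $(a,\xi)$ with $a\ge0$ and $\xi\in\Sigma$, where each $(0,\xi)$ is identified with $o$.
Its metric is given by
\[|(a,\xi)-(b,\eta)|^2=a^2+b^2-2ab\cos|\xi-\eta|.\]
For $t\ge0$ put $t(a,\xi)=(ta,\xi)$ and $to=o$.
The sets $\{ty: t\ge0\}$ with $y\ne o$ are the \emph{rays} of $K$.
For $y,z\in K$ put
\[|y|=|o-y|,\qquad \langle y,z\rangle=\tfrac12\bigl(|y|^2+|z|^2-|y-z|^2\bigr).\]
The cosine rule says that for $s,t\ge0$
\begin{equation}\label{eq:cos}
\langle sy,tz\rangle=st\langle y,z\rangle,
\qquad
|sy-tz|^2=s^2|y|^2-2st\langle y,z\rangle+t^2|z|^2.
\end{equation}
For $S\subset K$ put
\[o*S=\{o\}\cup\{ty: y\in S,\ 0\le t\le1\};\]
in particular, $o*\emptyset=\{o\}$.

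\parbf{Conic balls and tame sets.}
A metric space $X$ is \emph{locally conic} if each of its points has a neighborhood as in Theorem~\ref{thm:main}.
Fix the corresponding map for each point $x$.
For all small $r>0$, it restricts to an isometry from $B(x,r)$ onto the ball $B(o,r)$ in the cone.
We call such a ball $B(x,r)$ \emph{conic} and identify it with $B(o,r)$.
This defines $x*S$ for $S\subset B(x,r)$.
The intersections of the ball with the rays are called its \emph{spokes}; every spoke includes the center.

A set $A\subset X$ is \emph{radial} in a conic ball if it contains each spoke that it meets at a point other than the center.
It is then radial in all smaller concentric balls as well.

A closed set $A$ is \emph{tame} if every point of $X$ is the center of a conic ball in which $A$ is radial.
Only the points of $A$ need checking, since any other point has a conic ball disjoint from $A$.
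The space $X$ itself is tame, and so is the intersection of two tame sets.

\section{Preliminary statements}

The first lemma expresses the well-known fact that geodesics in a cone unfold to straight lines.

\begin{lemma}\label{lem:affine}
Let $\gamma$ be a geodesic in a Euclidean cone $K$, and let $z\in K$.
The function $s\mapsto|z-\gamma(s)|^2-s^2$ is affine in each of the following cases:
\begin{enumerate}
\item[(a)] $\gamma(s)=su$ for some $u\in K$ with $|u|=1$;
\item[(b)] $z$ is the tip.
\end{enumerate}
\end{lemma}

\begin{proof}
Case (a) is immediate from \eqref{eq:cos}.

For (b), take $s_0<s_1<s_2$.
Let $a,y,b$ be the corresponding points of $\gamma$, and put $\alpha=s_1-s_0$ and $\beta=s_2-s_1$.
By the triangle inequality, the function $t\mapsto|a-ty|+|b-ty|$ has a minimum at $t=1$.
Differentiating it with the help of \eqref{eq:cos}, we get
\[\frac{|y|^2-|a|^2+\alpha^2}{\alpha}+\frac{|y|^2-|b|^2+\beta^2}{\beta}=0.\]
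This says that $s\mapsto|\gamma(s)|^2-s^2$ has equal difference quotients on $[s_0,s_1]$ and $[s_1,s_2]$.
\end{proof}

\begin{lemma}\label{lem:cone}
Let $\Delta$ be an $m$-simplex in a Euclidean cone that misses the tip $o$ and meets each ray at most once.
Then $o*\Delta$ is an $(m+1)$-simplex.
Its faces are $\{o\}$, the faces $\Delta'$ of $\Delta$, and the sets $o*\Delta'$.
\end{lemma}

\begin{proof}
Fix $z\in\Delta$, and let $y=y(s)$ run with unit speed along a segment of $\Delta$.
Both $|y|^2-s^2$ and $|y-z|^2-s^2$ are affine in $s$, the first by Lemma~\ref{lem:affine}(b) and the second because $\Delta$ is Euclidean.
Hence $\langle y,z\rangle$ is affine in $y\in\Delta$, and by symmetry also in $z\in\Delta$.

Let $\varphi(u)$ be the point of $\Delta$ with barycentric coordinates $u=(u_0,\dots,u_m)$.
We have shown that
\[\langle\varphi(u),\varphi(v)\rangle=g(u,v)\]
for a symmetric bilinear form $g$ on $\RR^{m+1}$.
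Extend $\varphi$ to the orthant $C=[0,\infty)^{m+1}$ by $\varphi(tu)=t\varphi(u)$.
By \eqref{eq:cos},
\[|\varphi(u)-\varphi(v)|^2=g(u-v,u-v)\qquad\text{for all } u,v\in C.\]
The assumptions on $\Delta$ make $\varphi$ injective, and every vector in $\RR^{m+1}$ is a difference of two vectors in $C$.
So $g$ is positive definite.
Thus $\varphi$ maps the simplex $\{u\in C:\sum u_i\le1\}$ of the Euclidean space $(\RR^{m+1},g)$ isometrically onto $o*\Delta$.
\end{proof}

\begin{lemma}\label{lem:dim}
If $m$ is large enough, a given compact locally conic space $X$ contains no $m$-simplex.
\end{lemma}

\begin{proof}
The balls $B$ for which $2B$ is conic cover $X$; let $\delta>0$ be a Lebesgue number of this cover.
A set of diameter less than $\delta$ lies in such a ball $B$.
The map $y\mapsto2y$ from $B$ to $2B$ produces a copy of this set with all distances doubled.

An $m$-simplex with $m\ge 1$ contains $m+1$ points at equal positive distances from one another.
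Doubling as many times as needed, we find $m+1$ points of $X$ with pairwise distances at least $\delta$.
Since $X$ is compact, this bounds $m$.
\end{proof}

\section{The proof}

Until the proof of Theorem~\ref{thm:main}, let $X$ be a compact locally conic metric space, and let $\cA$ be a finite family of tame sets in $X$.
We start by cutting $X$ into cones that meet only along their bases.

\begin{lemma}\label{lem:voronoi}
There are conic balls $B_i=B(x_i,r_i)$, $i=1,\dots,n$, in which all members of $\cA$ are radial, and tame sets $V_i\subset B_i$ that cover $X$, with the following property.
The set
\[L_i=\bigcup_{j\ne i}(V_i\cap V_j)\]
misses $x_i$, meets each spoke of $B_i$ exactly once, and satisfies $V_i=x_i*L_i$.
\end{lemma}

\begin{proof}
For each $x\in X$ choose $r(x)\in\{1,\frac12,\frac13,\dots\}$ so that $B(x,3r(x))$ is conic and all members of $\cA$ are radial in it.
As long as $B_1,\dots,B_{i-1}$ do not cover $X$, let $x_i$ be an uncovered point with the largest value of $r$, and put $r_i=r(x_i)$ and $B_i=B(x_i,r_i)$.
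Then $r_1\ge r_2\ge\dots$, and therefore
\begin{equation}\label{eq:sep}
|x_i-x_j|\ge\max\{r_i,r_j\}\qquad\text{for } i\ne j.
\end{equation}
If the process never stopped, then by compactness some point $x$ would lie in none of the balls.
We would have $r_i\ge r(x)$ for all $i$, and \eqref{eq:sep} would contradict compactness.
So we obtain a finite cover $B_1,\dots,B_n$.

As in \cite{LP}, put
\[f_i(z)=|x_i-z|^2-r_i^2,\qquad V_i=\{z\in X: f_i(z)\le f_j(z)\text{ for all } j\}.\]
The sets $V_i$ are closed and cover $X$.
Since $B_i=\{f_i<0\}$ and $\min_j f_j<0$ everywhere, we have $V_i\subset B_i$.

\smallskip\noindent\emph{The set $V_i$ is tame.}
Let $p\in V_i$, and call an index $j$ active if $f_j(p)=f_i(p)$.
Choose a conic ball $B$ centered at $p$ so small that $B\subset B_j$ for every active $j$, including $i$, and $f_i<f_j$ on $B$ for every other $j$.
Let $j$ be active.
By Lemma~\ref{lem:affine}(b), applied in $B_i$ and in $B_j$, the function $f_j-f_i$ is affine on each spoke of $B$.
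It vanishes at $p$.
So if it is nonnegative at one other point of a spoke, it is nonnegative on the whole spoke.
Hence $V_i$ is radial in $B$.

\smallskip\noindent\emph{The set $V_i$ is a cone.}
By \eqref{eq:sep}, we have $f_j(x_i)\ge0>f_i(x_i)$ for $j\ne i$, so $x_i\in V_i\setminus L_i$.
Let $J$ be the set of indices $j\ne i$ such that $B_j$ meets $B_i$.
For all other $j\ne i$ we have $f_j\ge0>f_i$ on $B_i$, so these indices affect neither $V_i$ nor $L_i$.

Take a spoke of $B_i$, and extend it in $3B_i$ to a geodesic $\gamma\colon[0,r_i]\to X$ with $\gamma(0)=x_i$.
For $j\in J$, the function
\[h_j(s)=(f_j-f_i)(\gamma(s))=|x_j-\gamma(s)|^2-s^2+r_i^2-r_j^2\]
is affine.
Indeed, $|x_i-x_j|<r_i+r_j$.
If $r_j\le r_i$, then $x_j\in3B_i$, and Lemma~\ref{lem:affine}(a) applies in $3B_i$.
If $r_j>r_i$, then $\gamma$ lies in $3B_j$, and Lemma~\ref{lem:affine}(b) applies in $3B_j$.

The endpoint $\gamma(r_i)$ lies in some $B_j$ with $j\ne i$.
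Since $B_j$ is open, $j\in J$, and we have $h_j(r_i)<0$.
Thus the concave function $h=\min_{j\in J}h_j$ is positive at $0$ and negative at $r_i$.
It has a single zero $s_0$, and it is positive before $s_0$ and negative after $s_0$.
So the spoke meets $V_i$ in $\gamma([0,s_0])$ and meets $L_i$ in the single point $\gamma(s_0)$.
\end{proof}

\begin{proposition}\label{prop:main}
The union of $\cA$ has a triangulation in which every member of $\cA$ is a union of simplices.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:dim}, there is $m$ such that no member of $\cA$ contains an $m$-simplex.
We argue by induction on $m$, for all families $\cA$ at once.
If $m=0$, all members are empty and there is nothing to prove.

Let $m>0$, and apply Lemma~\ref{lem:voronoi}.
Since each $A\in\cA$ is radial in $B_i$,
\begin{equation}\label{eq:pieces}
A\cap V_i=
\begin{cases}
x_i*(A\cap L_i)&\text{if } x_i\in A,\\
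\emptyset&\text{otherwise.}
\end{cases}
\end{equation}
Consider the finite family of tame sets
\[\cA'=\{A\cap V_i\cap V_j: A\in\cA,\ i\ne j\}.\]
If $A\cap V_i\cap V_j$ contained an $(m-1)$-simplex $\Delta$, then $x_i*\Delta$ would be an $m$-simplex in $A$, by Lemma~\ref{lem:cone} and \eqref{eq:pieces}.
So the induction hypothesis applies to $\cA'$; let $\cT'$ be the resulting triangulation.
Each set $A\cap L_i$ is a union of simplices of $\cT'$.

Form $\cT$ by adding to $\cT'$ all the sets $x_i*\Delta$, where $x_i\in\bigcup\cA$ and $\Delta$ is either empty or a simplex of $\cT'$ lying in $L_i$.
By Lemma~\ref{lem:cone}, $\cT$ consists of simplices and contains their faces.
By \eqref{eq:pieces}, these simplices lie in $\bigcup\cA$, and every $A\in\cA$ is a union of some of them.

It remains to check the intersections.
Put $W=L_1\cup\dots\cup L_n$.
This set contains all simplices of $\cT'$ and all sets $V_i\cap V_j$ with $i\ne j$, and $V_i\cap W=L_i$.
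Since each spoke of $B_i$ meets $L_i$ only once, $(x_i*\Delta)\cap W=\Delta$.
It follows that, for members of $\cT$ of the indicated forms,
\begin{align*}
(x_i*\Delta)\cap\Delta'&=\Delta\cap\Delta',\\
(x_i*\Delta)\cap(x_j*\Delta')&=\Delta\cap\Delta'\quad\text{if } i\ne j,\\
(x_i*\Delta)\cap(x_i*\Delta')&=x_i*(\Delta\cap\Delta').
\end{align*}
In each case the intersection is empty or a common face, so $\cT$ is a triangulation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the ``if'' part, apply Proposition~\ref{prop:main} to $\cA=\{X\}$.

The ``only if'' part is classical.
Equip a finite complex of Euclidean simplices with its intrinsic metric, that is, the infimum of lengths of chains whose consecutive points share a simplex.
Then every sufficiently small ball about a point is isometric to a ball about the tip of a Euclidean cone, with the center going to the tip \cite[Theorem~I.7.16]{BH}.

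The metric of a polyhedral space is this intrinsic metric.
Indeed, given a curve, choose a simplex containing its starting point and jump to the last point of the curve in that simplex.
Unless the curve ends there, this point belongs to another simplex that the curve visits later, and we can repeat the step.
No simplex is used twice, so we get a finite chain with the same endpoints that is no longer than the curve.
The opposite inequality between the two metrics is the triangle inequality.
\end{proof}

\section{Final remarks}

\parbf{Spaces that are not length spaces.}
The proof of Proposition~\ref{prop:main} does not use the length assumption.
Thus every compact locally conic metric space has a triangulation by simplices that are isometric to Euclidean ones.
For subsets of $\RR^N$ with the restricted metric, this recovers the classical theorem that a compact set with a cone neighborhood at each point is the underlying set of a finite simplicial complex \cite[Chapter~2]{RS}.

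\parbf{Subcomplexes.}
Applying Proposition~\ref{prop:main} to $\cA\cup\{X\}$, we see that the triangulation in Theorem~\ref{thm:main} can be chosen so that finitely many prescribed tame sets are subcomplexes.

\end{document}
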